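# The density one-half transition up to a polynomial factor, for uniform and Markovian relators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassino, Nicaud and Weil showed that a group with random relators from an ergodic Markovian automaton is hyperbolic below density 1/12 and degenerate above density 1/2. We close this gap and locate the critical number of relators up to a polynomial factor. For uniform relators of length $n$, the transition occurs at density $\frac12-\Theta(\log n/n)$, which improves both bounds of Duchin, Jankiewicz, Kilmer, Lelièvre, Mackay and Sánchez. We also show that random words freely generate a malnormal subgroup at every density below 1/2.

## 1. Introduction

Let $F=F(A)$ be free of rank $m\ge2$, and put $q=2m-1$. A *letter* is an element of $A\cup A^{-1}$. For independent random reduced words $r_1,\dots,r_N$, put
$$G=\langle A\mid r_1,\dots,r_N\rangle,\qquad H=\langle r_1,\dots,r_N\rangle\le F.$$
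An event holds *a.a.s.* if its probability tends to 1 as the word length $n$ grows. It holds *exponentially generically* if the convergence is exponentially fast.

### Previous results

**Uniform relators.** Let $N=q^{dn}$. Gromov [Gr] and Ollivier [O1] showed that $G$ is a.a.s. infinite hyperbolic for $d<1/2$ and has order at most 2 for $d>1/2$. Ollivier [O2] obtained the sharp isoperimetric constant $1-2d$.

The best bounds I know near $d=1/2$ are those of Duchin et al. [D+], whose collapse bound refines an argument of Kozma. For $N=q^{(1/2-f)n}$ uniform reduced relators, $G$ is a.a.s.

- infinite hyperbolic if $f\ge10^5(\log_q n/n)^{1/3}$;
- of order at most 2 if $f\le \log_q n/(4n)-\log_q\log_q n/n$.

**Markovian relators.** Let an ergodic Markovian automaton have coincidence probability $\alpha_{[2]}$, and let $N=\alpha_{[2]}^{-dn}$. The main theorem of [BNW, §4.4] puts the threshold for $C'(\lambda)$ at $d=\lambda/2$. It gives hyperbolicity for $d<1/12$ and degeneracy for $d>1/2$. The authors ask about the range in between.

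Ollivier [O1] also has an axiomatic theorem for non-uniform measures, at fixed density. I have not determined which automata satisfy its axioms. A collision criterion for hyperbolicity in a different model, that of random labelled graphs, appears in [BLMM].

**Subgroups.** For uniform words, [BNW] proves that the $r_i$ form a basis of $H$ for $d<1/4$, and that $H$ is malnormal for $d<1/16$. The survey [BNW2] records the same bounds. For Markovian words the bounds of [BNW] are $1/8$ and $1/32$.

### New results

Write $R[J]$ for the factor of a word $R$ on an interval $J$ of positions.

**Definition.** Let $B\ge1$ and $0<\alpha<1$. A law $\nu$ on reduced words of a given length is *$(B,\alpha)$-diffuse* if $\nu\le B\mu$ for some law $\mu$ on those words with the following property. There is a positive function $w$ on nonempty reduced words, with $w(u)=w(u^{-1})$, such that for $R\sim\mu$ and every nonempty interval $J$,
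$$\mathbb P\big(R[J]=u\mid\text{letters before }J\big)\le w(u),\qquad
\mathbb E\big(w(R[J])\mid\text{letters before }J\big)\le B\alpha^{|J|}.\tag{1}$$

The prefix-heavy laws of [BNW] with parameters $(B,\alpha)$ are diffuse: take $w(u)=B\alpha^{|u|}$. The uniform laws on reduced words and on cyclically reduced words are $(2,1/q)$-diffuse.

**Theorem A.** *Let $r_1,\dots,r_N$ be independent, where $r_i$ has a $(B,\alpha)$-diffuse law on words of length $n_i$ and $1\le n_i\le n$. Put $\Lambda=\sum_i\alpha^{n_i/2}$ and let $\kappa>0$. There is a constant $C_B$, depending only on $B$, such that the following hold with probability at least*
$$1-C_B\,n^{19}\log^8(e/\alpha)\,\alpha^{-\kappa/2}\Lambda .$$

1. *The $r_i$ freely generate $H$, and $H$ is malnormal. An element of length $k$ in this basis has length at least $\kappa k$ in $F$.*
2. *If the $r_i$ are cyclically reduced, every reduced van Kampen diagram $D$ satisfies $|\partial D|\ge\kappa|D|$, where $|D|$ is the number of faces. The presentation is aspherical, and $G$ is torsion-free and hyperbolic. If $\kappa\ge5$, then $G$ is non-elementary.*

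A *mixing source* is a random infinite path in a finite directed graph with edges labelled by letters, subject to three conditions.

- Every directed path spells a reduced word.
- For some $t\ge1$, every ordered pair of vertices is joined by a path of length exactly $t$.
- Let $P(\pi)$ be the probability of beginning with the path $\pi$, where vertices count as paths of length zero. There is a positive function $g$ such that $P(\pi\sigma)\asymp P(\pi)g(\sigma)$ whenever $\pi\sigma$ is a path.

Here $\asymp$ means equality up to constant factors. Ergodic Markovian automata are mixing sources. So are hidden Markov chains, and Gibbs measures of Hölder potentials, on such graphs.

Let $\mu_n$ be the law of the first $n$ letters, and let $\nu_n$ be $\mu_n$ conditioned on being cyclically reduced. The *collision rate* is
$$\alpha=\lim_n\Big(\sum_u\mu_n(u)^2\Big)^{1/n}.$$
Section 4 shows that the limit exists and equals $\alpha_{[2]}$ for Markovian automata.

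**Theorem B.** *Fix a mixing source with $\alpha<1$, and draw the $r_i$ from $\nu_n$.*

1. *If $N=o(n^{-19}\alpha^{-n/2})$, then a.a.s. the presentation is aspherical, $G$ is torsion-free and non-elementary hyperbolic, and the $r_i$ freely generate a malnormal subgroup.*
2. *Let $N=\lfloor\alpha^{-dn}\rfloor$ with $0<d<1/2$, and let $\varepsilon>0$. Exponentially generically, the conclusions of part 1 hold and every reduced diagram satisfies*
$$|\partial D|\ge(1-2d-\varepsilon)\,n|D|,$$
*while some reduced diagram with two faces satisfies $|\partial D|\le(1-2d+\varepsilon)n|D|$.*
3. *For large $n$, with probability at least $1-C\exp(-cN\alpha^{n/2})$, the group $G$ is the free product of a finite cyclic group and the free group on the generators that the source never uses. The constants $C,c>0$ depend only on the source.*

*The subgroup conclusions also hold for words drawn from $\mu_n$.*

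**Theorem C.** *Let the $r_i$ be uniform of length $n$, either among cyclically reduced words or among all reduced words. Put $\beta=19$ in the first case and $\beta=20$ in the second.*

1. *If $N=o(n^{-\beta}q^{n/2})$, then $G$ is a.a.s. torsion-free and non-elementary hyperbolic.*
2. *If $N\ge n^{-3+\varepsilon}q^{n/2}$ for a fixed $\varepsilon>0$, then a.a.s. $|G|\le2$.*

In the model of [D+], this gives hyperbolicity for $f\ge(20+\varepsilon)\log_q n/n$ and collapse for $f\le(3-\varepsilon)\log_q n/n$. The order of the critical $f$ is thus determined. I do not determine the exact constant.

**Method.** Ordering relators by multiplicity and summing by parts is Ollivier's idea, and the weight $w$ plays a role similar to his "apparent length" [O1]. The gain here is that we never enumerate diagrams. Each relator is tested against all possible descriptions of a single face, which costs only a polynomial factor per face. The planar separator theorem then replaces the usual local-to-global principle. The count of spheres in Theorem C(2) is in the spirit of the disc count of Luria and Peled [LP].

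## 2. A gluing inequality

Throughout this section we assume the hypotheses of Theorem A.

A *gluing* $X$ consists of:

- a finite set of *tiles* $f$, each a copy of some word $r_{i(f)}$, where indices may repeat;
- a partition of each tile into nonempty intervals, called *pieces*;
- disjoint pairs of pieces, called *seams*, such that the two pieces of a seam carry equal or mutually inverse words.

The gluing is *reduced* if the two pieces of a seam never have both the same index and the same interval of positions. Let $|X|$ be the number of tiles, $p(X)$ the number of pieces, and $\partial X$ the total length of the unpaired pieces.

**Lemma 1.** *Let $M\ge1$ be an integer and let $y>0$. With probability at least $1-2y\Lambda$, every reduced gluing with at most $M$ tiles satisfies*
$$\alpha^{\partial X/2}\le\Big(\frac{3B}{ny}\Big)^{|X|}(18BMn^3)^{p(X)/2}.\tag{2}$$

*Proof.* We may assume $y\Lambda\le1/2$.

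**Step 1: tests.** Fix distinct indices $i_1,\dots,i_j$ with $j\le M$, and write $R=r_{i_j}$. A *pattern* $Q$ is a partition of the positions of $R$ into intervals, each marked *free*, *original* or *copy*.

Each copy interval $J$ also carries an address $(l,J',\epsilon)$. Here $l\le j$, $J'$ is an interval of $r_{i_l}$ with $|J'|=|J|$, and $\epsilon=\pm1$. If $l=j$, we require that $J'$ begins strictly before $J$ does. If moreover $\epsilon=-1$, we require that $J'$ and $J$ are disjoint. Put
$$Y_Q=\prod_{J\text{ original}}\frac{w(R[J])}{B\alpha^{|J|}}\;
\prod_{J\text{ copy}}\frac{\mathbf 1\{R[J]=r_{i_l}[J']^{\epsilon}\}}{w(R[J])}.$$

Fix $r_{i_1},\dots,r_{i_{j-1}}$, and suppose first that $R$ has the dominating law $\mu$. Expose its intervals from left to right. The factor belonging to $J$ is known once $J$ is exposed. We claim that its conditional expectation, given the letters before $J$, is at most 1.

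For an original interval this is the second inequality in (1). For a copy interval, at most one value of $R[J]$ makes the indicator nonzero, and this value is determined by what has already been exposed. This remains true when $J'$ overlaps $J$ in $R$: then $\epsilon=1$, and each required letter equals an earlier letter. The first inequality in (1) now proves the claim.

So $\mathbb EY_Q\le1$ under $\mu$, and $\mathbb EY_Q\le B$ under the true law of $R$.

If $Q$ has $p$ intervals, of which $c$ are copies, give it the weight
$$\omega(Q)=3^{-p}n^{1-p}(2Mn)^{-c}.$$
There are at most $n^{p-1}/(p-1)!$ partitions into $p$ intervals. Each interval has three possible marks, and each copy has at most $2Mn$ addresses. Hence $\sum_Q\omega(Q)\le e<3$. Therefore
$$T_{i_1\dots i_j}=\frac1{3B}\sum_Q\omega(Q)Y_Q$$
has conditional expectation at most 1 given $r_{i_1},\dots,r_{i_{j-1}}$.

**Step 2: the good event.** Put $x_i=y\alpha^{n_i/2}$. For a given sequence of distinct indices, Markov's inequality shows that
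$$\prod_{l=1}^j x_{i_l}T_{i_1\dots i_l}\le1\tag{3}$$
fails with probability at most $x_{i_1}\cdots x_{i_j}$. The sum of these bounds over all sequences is at most $\sum_{j\ge1}(y\Lambda)^j\le2y\Lambda$. Assume from now on that (3) holds for all sequences of at most $M$ distinct indices.

**Step 3: gluings.** Let $X$ be a reduced gluing with $K\le M$ tiles, $p$ pieces and $s$ seams. List its distinct indices as $i_1,\dots,i_k$, so that their multiplicities satisfy $t_1\ge\dots\ge t_k$. Call $j$ the *rank* of $i_j$, and put $t_{k+1}=0$. Raising (3) to the power $t_j-t_{j+1}\ge0$ and multiplying over $j$ gives
$$\prod_{j=1}^k\big(x_{i_j}T_{i_1\dots i_j}\big)^{t_j}\le1.\tag{4}$$

Order the two pieces of each seam by rank, and then by starting position. There are no ties, because $X$ is reduced. Mark the earlier piece as an original, and the later one as a copy addressed to it. Mark unpaired pieces as free.

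These addresses are allowed. Indeed, mutually inverse factors of a reduced word cannot overlap, since the overlap would be a nonempty reduced word equal to its own inverse.

Thus each tile $f$ determines a pattern $Q_f$, all of whose indicators equal 1. If $f$ has index $i_j$, then
$$T_{i_1\dots i_j}\ge\omega(Q_f)Y_{Q_f}/(3B).$$
Use this inequality in (4), once for each tile.

A seam carrying $u$ contributes
$$\frac{w(u)}{B\alpha^{|u|}}\cdot\frac1{w(u^{\pm1})}=\frac1{B\alpha^{|u|}}$$
to $\prod_fY_{Q_f}$. Let $I$ be the total length of the seams, so that $\sum_f n_{i(f)}=2I+\partial X$. We obtain
$$y^K\alpha^{I+\partial X/2}\,(3B)^{-K}\,3^{-p}n^{K-p}(2Mn)^{-s}\,B^{-s}\alpha^{-I}\le1 .$$
Since $s\le p/2$, this implies (2). ∎

The *graph* of a gluing has the tiles as vertices and the seams as edges. Call $X$ *admissible* if this graph is planar and $p(X)\le8|X|$.

We use the Lipton–Tarjan theorem [LT, Theorem 2] in the following form. There is an absolute constant $c_0$ such that, for every $M\ge1$, every planar graph with $K$ vertices has a set of at most $c_0K/\sqrt M$ vertices whose removal leaves components with at most $M$ vertices.

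**Proposition 2.** *With the probability stated in Theorem A, every reduced admissible gluing satisfies $\partial X\ge\kappa|X|$.*

*Proof.* Apply Lemma 1 with
$$M=\lceil n^2\log^2(e/\alpha)\rceil,\qquad y=3B(18B)^4e^{c_0}M^4n^{11}\alpha^{-\kappa/2}.$$
The failure probability $2y\Lambda$ has the required bound.

Let $X$ be reduced and admissible, with $K$ tiles. Choose a separating set of tiles as above. Unpair every seam that touches one of these tiles, keeping all tiles and pieces. The resulting gluing $X'$ satisfies
$$\partial X'\le\partial X+2c_0nK/\sqrt M .$$
Each component of $X'$ has at most $M$ tiles. Inequality (2) is multiplicative over components, so it holds for $X'$. Since $\alpha^{-n/\sqrt M}\le e$ and $p(X')\le8K$,
$$\alpha^{\partial X/2}\le e^{c_0K}\Big(\frac{3B}{ny}\Big)^K(18BMn^3)^{4K}=\alpha^{\kappa K/2}.$$
As $\alpha<1$, this gives $\partial X\ge\kappa K$. ∎

## 3. Proof of Theorem A

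Assume the conclusion of Proposition 2. The rest of the proof is deterministic.

### The subgroup

Freely reduce a product $v_1\cdots v_k$ of nonempty reduced words from left to right. At each stage the current word is a concatenation of *remnants*, at most one interval from each factor read so far.

When a new factor is appended, cancellation proceeds in steps. Each step cancels as much as possible of the last remnant against the beginning of what remains of the new factor. Regard each step as a seam. Every step, except possibly the last one for that factor, destroys a remnant. So there are at most $2k$ seams, and at most $k$ remnants survive. Hence there are at most $5k$ pieces. The seams do not cross, so their graph is planar.

If the factors are words $r_i^{\pm1}$, number the positions of each factor as in $r_i$. This gives an admissible gluing $X$, and $\partial X$ is the reduced length of the product.

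Suppose that a seam joins the same interval of the same $r_i$ in two factors. No nonempty reduced word is its own inverse, so these factors have opposite signs. They therefore read $xyz$ and $z^{-1}y^{-1}x^{-1}$, and the seam joins $y$ to $y^{-1}$. Everything between these two pieces has cancelled. If $V$ is the product of the factors strictly between the two, then $zVz^{-1}=1$, and so
$$V=1\quad\text{in }F.\tag{5}$$

*Freeness.* Suppose some nonempty reduced word in the symbols $r_i^{\pm1}$ evaluates to 1, and take a shortest one. Its gluing is reduced, since otherwise (5) would give a shorter such word. But $\partial X=0$, contradicting Proposition 2.

So the $r_i$ form a basis. By (5), the gluing of every reduced word in this basis is reduced. Proposition 2 then gives the length bound.

*Malnormality.* Suppose $gug^{-1}=v$, with $g\notin H$ and $u,v\in H\setminus\{1\}$. After replacing $g$ by an element of $HgH$, we may assume that $u$ and $v$ are cyclically reduced in the basis.

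Apply the construction to the trivial product $g\,u^j\,g^{-1}v^{-j}$, with $u^j$ and $v^{-j}$ written out in the basis. Then delete the two factors $g$ and $g^{-1}$. This leaves a gluing $X$ with a planar graph, $K\ge 2j$ tiles, at most $5(K+2)$ pieces, and $\partial X\le2|g|$.

For large $j$, the gluing is admissible and $\partial X<\kappa K$. It is therefore not reduced, and (5) applies to some seam. By freeness, the two tiles of this seam cannot lie in the same power. Hence $V=u'g^{-1}v'$ with $u',v'\in H$. Then $V=1$ gives $g\in H$, a contradiction.

### The quotient

Each face of a diagram carries an index $i$, a base vertex, and a direction in which it reads $r_i$. Call a diagram *reduced* if no edge is read, from its two sides, as the same position of the same $r_i$. Diagrams that are reduced in the usual sense, including diagrams of minimal area, have this property.

Let $D$ be a reduced diagram with $K\ge1$ faces that is homeomorphic to a disc or a sphere. It has no vertex of degree 1, because the relators are cyclically reduced. Mark all base vertices and all vertices of degree at least 3. Suppose there are $V$ marked vertices, and that they cut the 1-skeleton into $E$ arcs.

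At most $K$ marked vertices have degree 2, so $2E\ge3V-K$. Euler's formula gives $V-E+K\ge1$. Together these give $E\le4K$.

Take the faces as tiles, the sides of arcs that lie on faces as pieces, and the interior arcs as seams. This gluing is reduced and has at most $8K$ pieces. Its graph is planar by duality. Proposition 2 gives $|\partial D|\ge\kappa K$.

A general van Kampen diagram is a tree-like union of discs and paths, so the inequality follows by summing over the discs. A linear isoperimetric inequality implies that $G$ is hyperbolic [BH, III.Γ.2].

The inequality also shows that there is no reduced spherical diagram. Thus the presentation complex is diagrammatically reducible, and hence aspherical [Ge]. It is then a finite classifying space, so $G$ is torsion-free.

Finally, let $\kappa\ge5$. The commutator of two distinct generators has length 4, so it bounds no reduced diagram. Hence $G$ is nonabelian. A torsion-free elementary hyperbolic group is cyclic, so $G$ is non-elementary. ∎

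## 4. Proof of Theorem B

In this section, positive constants $c,C$ depend on the source and on any explicitly fixed paths.

Fix an edge $e_0$ with $P(e_0)>0$. Let $o$ be its origin and $a$ its label. Let $f_k(v)$ be the probability that the first $k$ edges spell $v$, begin with $e_0$, and end at $o$. Put
$$W(u)=\sum_{\sigma\text{ spells }u}g(\sigma),\qquad Z_k=\sum_{|u|=k}W(u)^2 .$$

**Lemma 3.** *The collision rate exists, and $\sum_vf_k(v)^2\ge c\alpha^k$ for $k\ge2t+2$. If $\alpha<1$, there is a constant $B$ such that $\mu_n$ and $\nu_n$ are $(B,\alpha)$-diffuse for all $n\ge t+2$.*

*Proof.* Every vertex is the endpoint of a path of positive probability. Hence $g(\sigma\sigma')\asymp g(\sigma)g(\sigma')$. This gives $W(uv)\le CW(u)W(v)$, and so $Z_{k+l}\le CZ_kZ_l$.

Any two paths can be joined by a path of length $t$, so
$$\sum_{|z|=t}W(uzv)\ge cW(u)W(v).$$
Cauchy–Schwarz over the boundedly many $z$ gives $Z_kZ_l\le CZ_{k+t+l}\le C'Z_{k+l}$. Thus $Z_{k+l}\asymp Z_kZ_l$. Fekete's lemma, applied in both directions, gives $Z_k\asymp\alpha^k$ for some $\alpha>0$.

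In the same way, if $|u|=k-2t-1\ge1$, then
$$\sum_{|z|=|z'|=t}f_k(azuz')\ge cW(u).$$
Hence $\sum_vf_k(v)^2\ge c\alpha^k$. Since $f_k\le\mu_k\le CW$, this $\alpha$ is the collision rate.

Given the path so far, the probability of reading $u$ next is at most $CW(u)$. By averaging, the same holds given only the letters so far. Put
$$w(u)=C\big(W(u)+W(u^{-1})\big)+\alpha^{|u|}.$$
The first inequality in (1) holds. For $|J|=k$, the expectation in (1) is at most
$$C^2\sum_{|u|=k}W(u)\big(W(u)+W(u^{-1})\big)+\alpha^k\le2C^2Z_k+\alpha^k=O(\alpha^k).$$
So $\mu_n$ satisfies (1).

With probability at least $c$, the first and $n$th edges both equal $e_0$, and the word is then cyclically reduced. Hence $\nu_n\le C\mu_n$. ∎

For a Markovian automaton, take $g$ to be the product of the transition probabilities. In the notation of [BNW], $W(u)=\sum_p\gamma(p,u)$, where $p$ runs over the states. Hence $Z_k\asymp\sum_p\sum_{|u|=k}\gamma(p,u)^2\asymp\alpha_{[2]}^k$ by [BNW, §4.2]. So $\alpha=\alpha_{[2]}$.

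We also need a form of the birthday paradox.

**Lemma 4.** *Let $r_1,\dots,r_N$ be independent with a common law. Let $(U_v)$ and $(U'_v)$ be two finite families, each consisting of pairwise disjoint sets. Suppose that $U_v$ and $U'_v$ both have probability at least $\phi(v)\ge0$. Then, except with probability at most $C\exp(-cN\|\phi\|_2)$, there are $v$ and $i\ne j$ with $r_i\in U_v$ and $r_j\in U'_v$.*

*Proof.* Take two independent samples whose sizes are Poisson with mean $N/4$. Except with probability $e^{-cN}$, they can be realized as disjoint subsamples of the given one.

Put $x_v=N\phi(v)/4$ and $x=(\sum_v x_v^2)^{1/2}\le N$. Poisson counts in disjoint sets are independent. So the probability that there is no $v$ for which the first sample meets $U_v$ and the second meets $U'_v$ is at most
$$\prod_v\big(1-(1-e^{-x_v})^2\big)\le\prod_ve^{-x_v}(1+x_v)
\le\exp\Big(-\sum_v\frac{x_v^2}{2(1+x_v)}\Big)\le e^{-(x-1)/2}.\qquad∎$$

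**Part 1** follows from Lemma 3 and Theorem A with $\kappa=5$.

**Part 2.** We may assume $\varepsilon<\min(2d,1-2d)$. Theorem A with $\kappa=(1-2d-\varepsilon)n$ has failure probability $O(n^{19}\alpha^{\varepsilon n/2})$.

For the last assertion, put $k=\lfloor(2d-\varepsilon/2)n\rfloor$. A relator has a given prefix $v$ of length $k$ with probability at least $cf_k(v)$, as one sees by requiring the last edge to be $e_0$. Also, $N\alpha^{k/2}$ grows exponentially. By Lemmas 3 and 4, exponentially generically two relators with different indices share a prefix of length $k$. Gluing them along this prefix gives the required diagram.

**Part 3.** Call a nonempty path *good* if it starts at $o$ and its last letter is not $a^{-1}$. Let $x,x'$ be the labels of two fixed good paths of the same length $k$.

If $f_{n-k}(v)>0$, then $vx$ and $vx'$ are cyclically reduced, and each has probability at least $cf_{n-k}(v)$. By Lemmas 3 and 4, some such pair occurs among the relators, except with probability $C\exp(-cN\alpha^{n/2})$. In that case $x=x'$ in $G$.

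Let $L>t$ be a constant, chosen below. Assume this event for all pairs of good paths of equal length at most $L$. In particular, some relator begins with $a$.

For each $k\ge t$ there is a closed path of length $k$ at $o$. It is good, because it can be followed by $e_0$. For $t\le k\le L$, let $g_k\in G$ be the common value of the good paths of length $k$. Appending $e_0$ to a closed path shows that $g_{k+1}=g_ka$ for $t\le k<L$.

A *block* is a path labelled $b'a^{-j}b$, where $j\ge0$ and $b,b'$ are letters different from $a^{-1}$. Precede a block by a path of length $t$ from $o$. If $t+j+2\le L$, we get $g_{t+1}a^{-j}b=g_{t+j+2}$, that is,
$$a^{-j}b=a^{j+1}\quad\text{in }G.\tag{6}$$
Every edge label $b\ne a^{-1}$ ends some block: follow a path from $e_0$ to an edge with that label. So, for $L$ large enough, every edge label is a power of $a$ in $G$.

It remains to show that $a$ has finite order.

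- If $j$ is unbounded over all blocks, two blocks have the same $b$ and different exponents $j,j'$. Choose $L$ large enough for both. Then (6) gives $a^{2(j-j')}=1$.
- Otherwise choose $L$ large enough for all blocks. A relator beginning with $a$ does not end with $a^{-1}$. It is therefore $a$ followed by a product of words $a^{-j}b$ coming from blocks. By (6), $a^n=1$.

The unused generators occur in no relator, so they split off as a free factor. ∎

**Remark.** Suppose that the source never uses both a letter and its inverse. The proof gives $a^n=1$, and sending every edge label to 1 maps $G$ onto $\mathbb Z/n$. So the cyclic factor is $\mathbb Z/n$. This corrects [BNW, §4.6], where that factor is stated to be infinite cyclic.

## 5. Proof of Theorem C

### Hyperbolicity

For cyclically reduced relators, apply Theorem A with $\alpha=1/q$ and $\kappa=5$.

For reduced relators, replace each one by its cyclic reduction. For $j\ge1$, each cyclically reduced word of length $n-2j$ arises from exactly $(q-1)q^{j-1}$ reduced words of length $n$. So, given their lengths, the cyclic reductions are independent and uniform. The length $n-2j$ has probability at most $q^{-j}$. Hence
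$$\mathbb E\Lambda\le N\sum_{0\le j<n/2}q^{-j}q^{-(n-2j)/2}\le nNq^{-n/2}.$$
Apply Theorem A conditionally on the lengths, and average.

### Collapse

Adding relators preserves the conclusion. So we may assume that $\varepsilon<1$ and $N=\lceil n^{-3+\varepsilon}q^{n/2}\rceil$. In both models, every cyclically reduced word of length $n$ has probability $\asymp q^{-n}$.

Fix distinct letters $a,b$, possibly mutually inverse. It suffices to prove that a.a.s. $a=b$ in $G$.

Choose an even $k\ge4$ such that $K=k+2$ satisfies $\varepsilon K>6$. Constants below may depend on $k$ and $m$. Consider the surface of the prism over a $k$-gon. It has $K$ faces, and any two of them share at most one edge.

**Shapes.** A *shape* assigns integer lengths, all at least $n/(2k)$, to the edges of the prism, so that every face has perimeter $n$. We claim that there are at least $cn^{2K-6}$ shapes.

Choose the top lengths $x_i$ within $\eta n$ of $n/k$, with sum $n$. Choose the vertical lengths $y_i$ within $\eta n$ of $(k-2)n/(2k)$, with sum $(k-2)n/2$. Define the bottom lengths to be $n-x_i-y_i-y_{i+1}$, with indices taken modulo $k$. These sum to $n$. For a small fixed $\eta>0$, this gives at least $cn^{2k-2}=cn^{2K-6}$ shapes.

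**Fillings.** Subdivide a shape into its $Kn/2$ unit edges. On one fixed edge of the prism, choose an oriented middle unit edge $e_*$ by a fixed rule. Removing $e_*$ and cutting at the prism vertices leaves $3k+1$ *arcs*, each of length at least $n/(5k)$.

Fix once and for all the first and last letters of each arc, subject to two conditions:

- the three letters leaving each prism vertex are distinct;
- no cancellation occurs next to $e_*$, whether it is labelled $a$ or $b$.

This is possible because there are at least four letters.

A *filling* labels the arcs by reduced words with these end letters. An arc of length $\ell$ has between $q^{\ell-3}$ and $q^{\ell}$ possible labels. So each shape has $\asymp q^{Kn/2}$ fillings.

Choose a starting vertex on each face, and read its boundary using the orientation of the sphere. Use the label $a$ on $e_*$ for one adjacent face, and $b$ for the other. This gives a $K$-tuple $(\rho_1,\dots,\rho_K)$ of cyclically reduced words of length $n$. Let $\Omega$ be the set of all tuples obtained in this way.

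If all entries of a tuple in $\Omega$ are relators, then $a=b$ in $G$. Indeed, slitting the sphere along $e_*$ gives a van Kampen diagram with boundary $ab^{-1}$.

**Claim 1.** $|\Omega|\ge cn^{3K-6}q^{Kn/2}$.

Put $h=\lfloor\sqrt n\rfloor$. Call a filling *generic* if no word of length $h$ can be read at two different places within the arcs, in either direction.

Suppose first that the arcs carry independent uniform reduced words. Two given places agree with probability at most $q^{-h}$, since the later occurrence is determined by earlier letters, as in Lemma 1. There are $O(n^2)$ pairs of places. Conditioning on the end letters costs only a constant factor. So, for large $n$, at least half the fillings of each shape are generic.

Consider a tuple that comes from a generic filling. For $f\ne f'$, a *match* is a pair of occurrences of one word in the cyclic words $\rho_f$ and $\rho_{f'}^{-1}$. Each arc shared by $f$ and $f'$ gives a match. This match cannot be extended at either end, by the choice of end letters and because $a\ne b$.

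Conversely, a match of length $3h+2$ meets, on each of the two faces, at most one junction, meaning a prism vertex or $e_*$. It therefore contains a match of length $h$ that lies within an arc on both faces. By genericity, these two occurrences are the same place on a shared arc.

Thus the maximal matches of length at least $3h+2$ are exactly the shared arcs. The tuple therefore determines the position and label of every arc in every $\rho_f$, up to interchanging the two arcs next to $e_*$. So at most two choices of shape, generic filling and starting vertices give the same tuple. There are $n^K$ choices of starting vertices, and Claim 1 follows.

**Claim 2.** *Let $S$ be a nonempty proper set of faces, and put $j=K-|S|$. Given entries on $S$ extend to at most $Cn^Cq^{jn/2-n/(4k)}$ tuples in $\Omega$.*

There are at most $n^C$ choices of shape and starting vertices. Given these, the only undetermined letters lie on unit edges with both sides outside $S$. Some edge of the prism separates a face in $S$ from a face outside $S$. So there are at most $\frac12(jn-n/(2k))$ such unit edges. This proves Claim 2.

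**Second moment.** Take $K$ disjoint groups of $\lfloor N/K\rfloor$ relators. Let $Y$ count the ways to choose one relator from each group so that the resulting tuple lies in $\Omega$. By Claim 1,
$$\mathbb EY\ge cN^Kq^{-Kn}\,n^{3K-6}q^{Kn/2}\ge cn^{\varepsilon K-6}\longrightarrow\infty .$$

Two choices with no common index are independent. Pairs of identical choices contribute at most $\mathbb EY$ to the variance. By Claim 2, pairs whose indices agree exactly on a nonempty proper set $S$ contribute at most
$$\mathbb EY\cdot CN^jq^{-jn}\,n^Cq^{jn/2-n/(4k)}=o(\mathbb EY),$$
because $N\le q^{n/2}$. Hence $\operatorname{Var}Y\le(1+o(1))\mathbb EY$. By Chebyshev's inequality, a.a.s. $Y>0$. ∎

## 6. Uniform random subgroups

The subgroup results of [BNW, §3.6] concern uniform words of length *at most* $n$. In that model, length $\ell$ has probability $O(q^{\ell-n})$, so $\mathbb E\Lambda=O(Nq^{-n/2})$. The empty word occurs with probability $O(Nq^{-n})$. Conditioning on the lengths in Theorem A gives the following.

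**Corollary.** *With probability $1-O(n^{19}Nq^{-n/2})$, a tuple of $N$ uniform reduced words of length at most $n$, or of length exactly $n$, freely generates a malnormal subgroup. In particular, this holds exponentially generically at every density $d<1/2$.*

The value $1/2$ is optimal for both properties. Take words of length exactly $n$, with $Nq^{-n/2}\to\infty$. By Lemma 4, a.a.s. for all letters $x,y$ there are two words with different indices of the form $vx$ and $vy$. Taking $x=y$ shows that the tuple is not a basis. Also, $H$ contains every $x^{-1}y$. For even $n$, it is therefore the subgroup of words of even length, which has index 2 and is not malnormal.
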